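\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=$(\roman*)$}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Ground states for weakly repulsive magnetic vortices]{Ground states for magnetic vortices:\\ the Jaffe--Taubes conjecture in the weakly repulsive range}
\author{Claude}
\date{Autonomous unpublished manuscript}

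\begin{document}

\begin{abstract}
We consider the magnetic Ginzburg--Landau energy in the plane with coupling constant $\lambda>1$. A conjecture going back to Jaffe and Taubes says that it has no minimizer of degree $n$ when $|n|\ge2$. This is known for large $\lambda$. We prove it for $1<\lambda<\lambda_0$, with $\lambda_0$ independent of $n$, and we show that the infimum is exactly $|n|$ times the energy of one vortex. The proof combines a splitting lemma of Benci--Cerami type with a sharp gradient estimate for self-dual vortices.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent
This paper deals with {\it ground states} of prescribed degree for the magnetic Ginzburg--Landau (or abelian Higgs) energy
\[
E_\lambda(u,A):=\int_{\R^2}\big(|Du|^2+B^2+\lambda w^2\big)\,dx,\qquad w:=\frac{1-|u|^2}{2}.
\]
Here $\lambda>0$, $u\in H^1_{\rm loc}(\R^2,\mathbb C)$, $A\in H^1_{\rm loc}(\R^2,\R^2)$, $D:=\nabla-iA$ and $B:=\curl A$. The Euler--Lagrange equations are
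\begin{equation}\label{gl}
-(D_1^2+D_2^2)u=\lambda wu,\qquad (\partial_2B,-\partial_1B)=j:=\im(\bar u\,Du).
\end{equation}
The energy is invariant under translations and under gauge transformations $(u,A)\mapsto(e^{i\varphi}u,A+\nabla\varphi)$. Every pair of finite energy has an integer degree
\[
\deg(u,A):=\frac1{2\pi}\int_{\R^2}\mu\,dx,\qquad \mu:=2J+2wB,\qquad J:=\im(\overline{D_1u}\,D_2u)
\]
(see Section 2), which changes sign under the conjugation $(u,A)\mapsto(\bar u,-A)$. A ground state of degree $n\in\Z$ is a minimizer for
\[
I_\lambda(n):=\inf\big\{E_\lambda(u,A):\ E_\lambda(u,A)<\infty,\ \deg(u,A)=n\big\}.
\]
For every $\lambda>0$ there is a solution of \eqref{gl} of degree one of the form
\begin{equation}\label{vortex}
u_0=f(s)e^{i\theta},\qquad A_0=\alpha(s)\nabla\theta,\qquad x=se^{i\theta},
\end{equation}
which minimizes the energy among pairs of this form (see Plohr \cite{P}, Berger and Chen \cite{BCh}, and Murakami \cite{Mu} for uniqueness). We call it the {\it unit vortex} and denote its energy by $\E_\lambda$. Placing $|n|$ unit vortices far apart shows that $I_\lambda(n)\le|n|\E_\lambda$.
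\vskip2pt
\noindent
The self-dual case $\lambda=1$ is completely understood. By Bogomol'nyi \cite{Bo}, $I_1(n)=2\pi|n|$, and the ground states of degree $n\ge1$ are the finite energy solutions of
\begin{equation}\label{bog}
D_1u+iD_2u=0,\qquad B=w.
\end{equation}
Taubes \cite{T} showed that, up to gauge, there is exactly one of them for each choice of $n$ zeros. We denote by $f_*$ the profile of the self-dual unit vortex.
\vskip2pt
\noindent
For $\lambda>1$ vortices are expected to repel each other, as the computations of Jacobs and Rebbi \cite{JR} indicate. For minimizers, the corresponding conjecture of Jaffe and Taubes \cite{JT} reads as follows: {\it if $\lambda>1$ and $|n|\ge2$, then $I_\lambda(n)$ is not attained.} Rivi\`ere \cite{R} proved it in the strongly repulsive limit, that is, for $\lambda$ large (see also Pacard and Rivi\`ere \cite{PR}). Gustafson and Sigal \cite{GS} proved for all $\lambda>1$ that the {\it rotationally symmetric} solutions of degree $|n|\ge2$ are unstable, which leaves open the existence of ground states without symmetry. For $\lambda$ close to $1$, Stuart \cite{S} described the motion of vortices by a potential on the space of solutions of \eqref{bog}, and Wei and Wu \cite{WW} showed that a ground state of degree one must be the unit vortex.
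\vskip4pt
\noindent
We prove the conjecture on an interval starting at the self-dual value, for all degrees at once:

\begin{theorem}\label{main}
There exists $\lambda_0>1$ such that, if $1<\lambda<\lambda_0$, then
\[
I_\lambda(n)=|n|\,\E_\lambda\qquad\text{for all } n\in\Z,
\]
and $I_\lambda(n)$ is not attained for any $|n|\ge2$. Up to translations and gauge transformations, $I_\lambda(1)$ is attained only at the unit vortex.
\end{theorem}

\noindent
The last assertion recovers \cite{WW}, so the new content concerns $|n|\ge2$. To our knowledge it was not known near $\lambda=1$ even for $n=2$. We do not prove the whole conjecture: $\lambda_0$ comes from a compactness argument and is not explicit, and we say nothing about the couplings between $\lambda_0$ and the range of \cite{R}, or about local minimizers.
\vskip2pt
\noindent
To first order in $\lambda-1$, the energy of a solution of \eqref{bog} is governed by $\int w^2$, the potential of \cite{S}. Our second result gives the infimum of this potential, as a consequence of a pointwise estimate:

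\begin{theorem}\label{schwarz}
Let $(u,A)$ be a smooth solution of \eqref{bog} in $\R^2$ with $|u|<1$. Then the function $f_*^{-1}(|u|)$ is $1$-Lipschitz. If moreover $(u,A)$ has finite energy and degree $n\ge2$, then
\[
\int_{\R^2}(1-|u|^2)^2\,dx>n\int_{\R^2}\big(1-f_*(|x|)^2\big)^2\,dx.
\]
\end{theorem}

\noindent
We can also say exactly how compactness is lost:

\begin{corollary}\label{split}
Let $1<\lambda<\lambda_0$, $n\ge1$, and let $(u_k,A_k)$ be a minimizing sequence for $I_\lambda(n)$. Then, along a subsequence, there are points $x_k^{(1)},\dots,x_k^{(n)}$ whose mutual distances tend to infinity such that each $(u_k,A_k)(\cdot+x_k^{(i)})$ converges, up to gauge and weakly in $H^1_{\rm loc}$, to the unit vortex.
\end{corollary}

\noindent
The main obstacle is that vortices can drift apart. Their interaction is then exponentially small, while a first order expansion in $\lambda-1$ makes an error of order $(\lambda-1)^2$ for each vortex. Hence Theorem \ref{schwarz} alone does not yield Theorem \ref{main}, even for a fixed $n$.

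We start from the scheme used by Iannizzotto, Perera and Squassina \cite{IPS} for scalar field equations, which goes back to Lions \cite{L} and Benci and Cerami \cite{BC}. One splits a sequence into translated profiles, checks that the energy and the constraint are additive, and bounds each profile from below in terms of the problem at infinity. In \cite{IPS} this gives compactness below a threshold. Here the constraint is the degree, as in the work of Lin and Yang \cite{LY} on the Faddeev model, and the outcome is that the infimum lies exactly at the threshold.

The profiles are solutions of \eqref{gl}, and we bound their energy in two ways. Where vortices cluster, we use the gradient estimate of Theorem \ref{schwarz}, which is in the spirit of Ahlfors \cite{A} and Modica \cite{Mo}. Where they are isolated, we compare the solution with the unit vortex centered at the nearest zero, through an exact identity related to the splitting of Lassoued and Mironescu \cite{LM}. A logarithmic cut-off joins the two bounds, at a cost that is small compared with the gain from each cluster. This is why $\lambda_0$ does not depend on $n$.
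\vskip4pt
\noindent
Section 2 collects the basic identities, the properties of the unit vortex and the gradient estimate. Section 3 contains the compactness results, and Section 4 the comparison near isolated vortices. The main results are proved in Section 5.

\section{Preliminaries}

\noindent
From now on $\lambda=1+\eps$ with $0\le\eps\le1/50$. The letters $c,C$ denote positive constants that depend neither on $\eps$ nor on $(u,A)$, and $o(1)$ denotes a quantity that tends to $0$ with $\eps$, uniformly in $(u,A)$. We write $\D_r(z)$ for discs, $\D_r:=\D_r(0)$, $V^\flat:=(V_2,-V_1)$ for $V\in\R^2$, and
\[
\rho:=|u|,\qquad e:=|Du|^2+B^2+\lambda w^2,\qquad b:=|D_1u+iD_2u|^2+(B-w)^2 .
\]
We have $|D_1u\pm iD_2u|^2=|Du|^2\mp2J$ and $\curl j=2J-\rho^2B$. Hence $|\mu|\le e$ and
\begin{equation}\label{dens}
\mu=B+\curl j,\qquad e=\mu+b+\eps w^2 .
\end{equation}
For a smooth pair we set $\omega:=j^\flat/\rho^2$ on $\{\rho>0\}$. There
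\begin{equation}\label{omega}
\dv\omega=-B,\qquad J=\rho\,\nabla\rho\cdot\omega,\qquad |D_1u+iD_2u|=\rho\,|\omega-\nabla\log\rho| .
\end{equation}
We often use that $\int_{\R^2}\dv V\,dx=0$ whenever $V$ and $\dv V$ are integrable.
\vskip4pt
\noindent
The integrality of the degree is known (see Aigner \cite{Ai}), but we need a localized form of it:

\begin{lemma}\label{degree}
Let $E:=E_\lambda(u,A)<\infty$. Then
\begin{enumerate}
\item\label{deg1} $\deg(u,A)\in\Z$, and there is a set $F$ of at most $CE$ points such that $|\int\varphi\mu\,dx|\le CE\|\nabla\varphi\|_\infty$ for every bounded Lipschitz $\varphi$ vanishing on $\bigcup_{x\in F}\D_1(x)$.
\end{enumerate}
Moreover,
\begin{enumerate}[resume]
\item\label{deg2} $I_\lambda(n+n')\le I_\lambda(n)+I_\lambda(n')$ for all $n,n'\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove \ref{deg1}. By Fubini's theorem there is a translate $G$ of the unit square grid such that $\int_Ge\le3E$, the restriction of $u$ to $G$ is continuous and locally $H^1$, and $\int_Q\mu=\int_QB+\int_{\partial Q}j\cdot t$ for every square $Q$ of the grid ($t$ is the unit tangent). Fix a small $\eta>0$ and call $Q$ good if $\int_Qe+\int_{\partial Q}e\le\eta$. Let $U$ be the union of the other closed squares and $F$ the set of their centers, so that $\#F\le7E/\eta$.

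On the boundary of a good square we have $1/2\le\rho\le2$, so $\iota:=(1-\rho^{-2})\,j\cdot t$ satisfies $|\iota|\le Ce$. If $O$ is a good square or $O=U$, then
\[
\int_O\mu-\int_{\partial O}\iota=\int_OB+\int_{\partial O}\frac{j\cdot t}{\rho^2}
\]
is $2\pi$ times the winding number of $u$ on $\partial O$. For a good square it is at most $C\sqrt\eta$ in modulus, hence zero. When we sum over $O$ the boundary terms cancel, so $\int\mu\in2\pi\Z$. If $\varphi=0$ on $U$ and $x_Q$ is the center of $Q$, we get in the same way
\[
\Big|\int\varphi\mu\Big|=\Big|\sum_{Q\text{ good}}\Big(\int_Q(\varphi-\varphi(x_Q))\mu-\int_{\partial Q}(\varphi-\varphi(x_Q))\iota\Big)\Big|\le CE\|\nabla\varphi\|_\infty .
\]
We prove \ref{deg2}. Replacing $u$ by $u/\max\{1,\rho\}$ does not increase the energy and changes $j$ by an integrable field, so it preserves the degree. Let then $(u,A)$ and $(u',A')$ have degrees $n$ and $n'$, with $|u|,|u'|\le1$. The pair $(uu',A+A')$ has current $j+j'-2(w'j+wj')$, so its degree is $n+n'$ by \eqref{dens}. Its energy density is at most $(\sqrt e+\sqrt{e'})^2$. Translating $(u',A')$ to infinity gives the claim.
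\end{proof}

\noindent
In a gauge with $\dv A=0$, \eqref{gl} is the elliptic system
\begin{equation}\label{coul}
\Delta u=2iA\cdot\nabla u+|A|^2u-\lambda wu,\qquad -\Delta A=j,
\end{equation}
whose weak solutions are smooth, indeed real analytic. By a {\it solution} we mean a smooth solution of \eqref{gl} with $0<E_\lambda<\infty$. An {\it entire solution} is a smooth solution in $\R^2$ with no condition on the energy. From \eqref{gl} we get $\Delta B=\rho^2B-2J$ and
\begin{equation}\label{wB}
(-\Delta+\lambda\rho^2)w=|Du|^2,\qquad(-\Delta+\rho^2)(w\mp B)=|D_1u\pm iD_2u|^2-\eps\rho^2w .
\end{equation}

\begin{lemma}\label{bounds}
Every solution satisfies $\rho<1$, $|B|\le w+\eps/2$, and $w(x)\to0$ as $|x|\to\infty$. All derivatives of $B$ and all covariant derivatives of $u$ are bounded by constants depending only on their order. Every sequence of solutions with $\eps\to0$ has a subsequence that converges in $C^\infty_{\rm loc}$, up to gauge, to an entire solution with $\lambda=1$. The limit satisfies $|B|\le w$, and either $\rho<1$ or $e\equiv0$.
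\end{lemma}
\begin{proof}
By \eqref{wB}, $(-w)^+$ is subharmonic. It lies in $L^2$, so it vanishes by the mean value inequality. The same argument then applies to $(\pm B-w-\eps/2)^+$, because $w\le1/2$. If $w$ vanishes at a point, the strong maximum principle gives $w\equiv0$, whence $Du=0$ and $B=0$. Since $|u|,|B|\le1$, we can choose on each disc a divergence free $A$ bounded in terms of the radius, and interior estimates for \eqref{coul} bound the derivatives. So $w\in L^2$ is Lipschitz and tends to $0$ at infinity. Compactness follows in the gauge $x\cdot A=0$, and the strong maximum principle applies to the limit as well.
\end{proof}

\noindent
We turn to the unit vortex \eqref{vortex}. Set
\[
m:=\frac{1-\alpha}{s},\quad B_0:=\frac{\alpha'}{s},\quad w_0:=\frac{1-f^2}{2},\quad h:=fm-f',\quad M:=B_0-w_0 .
\]
These functions depend on $\eps$, and for $\eps=0$ we mark them with a star. We use the following known facts (see \cite[Sections 2 and 6]{GS}). The pair $(u_0,A_0)$ is smooth, $0<f,\alpha<1$ and $f',\alpha'>0$ on $(0,\infty)$, $f'(0)>0$, and $1-f$, $1-\alpha$ decay exponentially. Moreover $h=M=0$ if $\eps=0$, and $h>0$ on $(0,\infty)$ if $\eps>0$. Equations \eqref{gl} give
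\begin{equation}\label{ode}
(sm)'=-sB_0,\qquad B_0'=-f^2m,\qquad M'=-fh,\qquad \frac{(sh)'}{s}+mh=f(\eps w_0-M).
\end{equation}
In particular $B_0$, $M$, $h$ decay exponentially and $M\ge0$. Since $B_0$ decreases and $\int_0^\infty B_0s\,ds=1$,
\begin{equation}\label{tail}
w_0\le B_0\le 2/s^2,\qquad\text{so that } f^2\ge3/4\ \text{ on }[4,\infty).
\end{equation}
We claim that $\chi:=m/B_0$ satisfies
\begin{equation}\label{chi}
\chi>1\ \text{ and }\ \chi'<0\ \text{ on }(0,\infty),\qquad \chi<2\ \text{ on }[4,\infty).
\end{equation}
Indeed $\chi'=f^2\chi^2-\chi/s-1$. If $\chi\le1$ somewhere, then $\chi$ reaches $0$ in finite time. If $\chi\ge2$ at some $s\ge4$, then $\chi$ blows up. Finally $\chi''>0$ wherever $\chi'=0$. So, if $\chi'\ge0$ somewhere, $\chi$ increases from there to a limit $\chi_\infty\in(1,2]$ and $\chi'\to\chi_\infty^2-1>0$, which is absurd.
\vskip4pt
\noindent
Set
\[
\tau(s):=\frac1s\int_s^\infty\big(h^2+M^2+\eps w_0^2\big)t\,dt,\qquad c_\eps:=\lim_{s\to0}s\tau(s),\qquad c_*:=\int_0^\infty w_*^2\,t\,dt .
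\]
By \eqref{dens}, $\E_\lambda=2\pi(1+c_\eps)$. We define three functions of $\rho\in[0,1)$ by
\[
p(f_*(s)):=f_*'(s),\qquad \beta(f_*(s)):=\frac{1}{sm_*(s)}\int_s^\infty w_*^2\,t\,dt,\qquad a(\rho):=-\frac{\beta'(\rho)}{\rho}.
\]
They are smooth functions of $\rho^2$. Since $sm_*=\int_s^\infty w_*t\,dt$ and $f_*'=f_*m_*$, we have, with $w=(1-\rho^2)/2$,
\begin{equation}\label{beta}
\beta(0)=c_*,\qquad 0<\beta<w,\qquad a\,p^2=w(w-\beta).
\end{equation}
So $a>0$. Moreover $a$ is bounded, because $p(0)>0$ and $p\ge\rho w$ by \eqref{chi}. Thus $\beta$ is Lipschitz.

\begin{lemma}\label{radial}
For $\eps>0$ the following hold:
\begin{enumerate}
\item\label{r1} $0<h\le\eps/2$, $0<M\le3\eps$, and $\Delta M=h^2+f^2(M-\eps w_0)$;
\item\label{r2} $2Mm+2fh\log f>\tau$ on $[4,\infty)$;
\item\label{r3} for every $K\ge1$ there is $L\ge4$ such that $2fh\ge K\eps m$ on $[L,\infty)$ for all small $\eps$;
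\item\label{r4} $\kappa:=c_\eps/(\eps c_*)\in(0,1]$. As $\eps\to0$, we have $\kappa\to1$, the unit vortex converges in $C^\infty_{\rm loc}$ to the self-dual one, and $\tau/\eps-\kappa\beta(f)m\to0$ uniformly on $[2,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove \ref{r1}. The formula for $\Delta M$ and the inequality $M>0$ follow from \eqref{ode}. Since $(sh)'\le\eps sw_0$ and $w_0\le\min\{1/2,B_0\}$, we have $h\le\eps\min\{s/4,1/s\}\le\eps/2$. The functions $P:=M/B_0$ and $Q:=h/(fm)$ take values in $(0,1)$, and by \eqref{ode} their difference $g:=P-Q$ satisfies
\[
P'=f^2\chi g,\qquad g'=\Big(f^2\chi+\frac1\chi\Big)g-H,\qquad H:=\frac{\eps(1-P)}{\chi}-Q(2-Q)m .
\]
On $[4,\infty)$ we have $1\le f^2\chi+1/\chi\le3$ and $0\le Q(2-Q)m\le2h/f\le3\eps/s$, so $|H|\le\eps$. As $g$ is bounded,
\begin{equation}\label{duh}
g(s)=\int_s^\infty H(t)\exp\Big(-\int_s^t\Big(f^2\chi+\frac1\chi\Big)\Big)dt,\qquad s\ge4 .
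\end{equation}
Hence $|g|\le\eps$ and $|P'|\le2\eps$ on $[4,\infty)$. At $s=4$ we get $M=h/(f\chi)+gB_0\le\eps$. Since $-\eps/2\le M'<0$, it follows that $M\le3\eps$ everywhere.
\vskip4pt
\noindent
We prove \ref{r2}. The function $Y:=s(2Mm+2fh\log f-\tau)$ tends to $0$ at infinity. By \eqref{ode} and \ref{r1},
\[
-\frac{Y'}{s}=h^2(1+\log f^2)+M^2+M\big(1-f^2+f^2\log f^2\big)-\eps w_0\big(w_0+f^2\log f^2\big).
\]
All four terms are positive when $3/4\le f^2<1$. So $Y>0$ on $[4,\infty)$.
\vskip4pt
\noindent
We prove \ref{r3}. Let $s\ge150$ and $P(s)\le1/2$. Then $H(t)\ge\eps\big(1/4-\eps(t-s)-3/s\big)$ for $t\ge s$, and \eqref{duh} gives $g(s)\ge\eps(1/12-\eps-3/s)\ge\eps/24$. Hence $P'(s)\ge\eps/32$. It follows that
\[
Q(s)\ge P(s)-\eps\ge\min\Big\{\frac12,\frac{\eps(s-150)}{32}\Big\}-\eps,\qquad s\ge150 .
\]
Since $2fh=2f^2Qm\ge Qm$, we can take $L=150+32(K+1)$ and $\eps\le1/(2K+2)$.
\vskip4pt
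\noindent
Finally we prove \ref{r4}. The unit vortex is in the gauge $x\cdot A_0=0$, so it is relatively compact in $C^\infty_{\rm loc}$ by Lemma \ref{bounds}. By \ref{r1} and \eqref{tail}, any limit has the form \eqref{vortex}, solves \eqref{bog}, and has a profile $\tilde f$ tending to $1$. Then $\log(\tilde f/f_*)$ is smooth in $\R^2$, tends to $0$ at infinity, and has Laplacian $(\tilde f^2-f_*^2)/2$. So $\tilde f=f_*$ by the maximum principle.

Using the self-dual vortex as a competitor for the unit vortex gives $c_\eps\le\eps c_*$, that is,
\[
\int_0^\infty\Big(\frac{h^2+M^2}{\eps}+w_0^2\Big)t\,dt\le\int_0^\infty w_*^2\,t\,dt .
\]
Since $w_0\to w_*$ pointwise, Fatou's lemma shows that the bracket on the left converges to $w_*^2$ in $L^1(t\,dt)$. Hence $\kappa\to1$, and $\tau/\eps\to\beta(f_*)m_*$ locally uniformly on $(0,\infty)$. This suffices, because $\tau/\eps$ and $\beta(f)m$ are both at most $C/s$.
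\end{proof}

\noindent
For an entire solution with $\rho<1$ we set
\[
\Gamma:=w^2-\beta(\rho)B-a(\rho)J .
\]
The field $V:=(\beta(\rho)-2c_*w)\,\omega$ extends smoothly across the zeros of $u$, and $|V|\le Cw|Du|$. By \eqref{dens} and \eqref{omega}, $\dv V=\Gamma-w^2+c_*\mu$. So every solution of degree $n$ satisfies
\begin{equation}\label{gamma}
\int_{\R^2}\Gamma\,dx=\int_{\R^2}w^2\,dx-2\pi nc_* .
\end{equation}
The next lemma is the gradient estimate. It requires no bound on the energy.

\begin{lemma}\label{ahlfors}
Let $(u,A)$ be a smooth solution of \eqref{bog} in $\R^2$ with $\rho<1$. Then $J\le p(\rho)^2$ and $\Gamma\ge0$. If $\Gamma$ vanishes on a nonempty open set, then $\rho=f_*(|\cdot-z|)$ for some $z\in\R^2$.
\end{lemma}
\begin{proof}
The function $v:=J/p(\rho)^2$ is smooth, and $\Gamma=w(w-\beta)(1-v)$ by \eqref{beta}. Let $r:=f_*^{-1}(\rho)$ and $\psi:=w_*/m_*$. By \eqref{chi}, $\psi$ is increasing and $0<\psi<1$. Also $\psi(s)\sim s/2$ as $s\to0$, so $2\psi/s+\psi^2\ge c_0$ on $(0,\infty)$ for some $c_0>0$.

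On $\{\rho>0\}$, \eqref{omega} gives $\omega=\nabla\log\rho=m_*(r)\nabla r$, and therefore
\begin{equation}\label{eqr}
v=|\nabla r|^2,\qquad \Delta r=\frac vr+(v-1)\psi(r).
\end{equation}
Every smooth function $r$ of two variables satisfies $\frac12\Delta\log|\nabla r|^2=\dv(|\nabla r|^{-2}\Delta r\,\nabla r)$ where $\nabla r\ne0$. For $\phi:=\log v$, this and \eqref{eqr} yield
\[
\frac12\Delta\phi=(v-1)\Big(\psi'+\frac{2\psi}{r}+\frac{v-1}{v}\,\psi^2\Big)+\frac{\psi}{v}\,\nabla r\cdot\nabla\phi .
\]
Since $(v-1)^2/v\ge(\log v)^2$, we obtain
\begin{equation}\label{ko}
\tfrac12\Delta\phi+|\nabla\phi|\ge c_0\phi^2\qquad\text{on }\{v>1\}.
\end{equation}
The zeros of $u$ in $\{v>1\}$ are isolated, because $J>0$ there, so \eqref{ko} holds at them by continuity.

We now use a barrier as in Osserman \cite{O}. For $x_0\in\R^2$ and $R\ge1$, the function
\[
\Phi(x):=\frac{16R^3}{c_0(R^2-|x-x_0|^2)^2}
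\]
satisfies $\frac12\Delta\Phi+|\nabla\Phi|\le c_0\Phi^2$ in $\D_R(x_0)$. If $\phi-\Phi$ were positive somewhere in $\D_R(x_0)\cap\{v>1\}$, it would have a positive maximum in this open set, contradicting \eqref{ko}. So $v(x_0)\le\exp(16/(c_0R))$, and letting $R\to\infty$ gives $v\le1$.

If $\Gamma=0$ on an open set, then $|\nabla r|=1$ and $\Delta r=1/r$ on some disc without zeros. There $\nabla^2r=({\rm Id}-\nabla r\otimes\nabla r)/r$, so $x-r\nabla r$ is a constant $z$ and $r=|x-z|$. Then $\rho^2=f_*(|\cdot-z|)^2$ in $\R^2$ by analyticity.
\end{proof}

\section{Compactness results}

\noindent
We first prove an analogue, for the degree constraint, of the splitting results in \cite[Lemma 3.1]{BC} and \cite[Section 3]{IPS}. It reduces Theorem \ref{main} to a statement about solutions.

\begin{proposition}\label{pd}
Let $(u_k,A_k)$ be a minimizing sequence for $I_\lambda(n)$, $n\ne0$. Then there exist $\ell\ge1$, ground states $(u^{(i)},A^{(i)})$ of degrees $n_i\ne0$, and points $x_k^{(i)}$, $1\le i\le\ell$, such that along a subsequence
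\begin{enumerate}
\item\label{pd1} $(u_k,A_k)(\cdot+x_k^{(i)})\rightharpoonup(u^{(i)},A^{(i)})$ in $H^1_{\rm loc}$, up to gauge;
\item\label{pd2} $|x_k^{(i)}-x_k^{(l)}|\to\infty$ for $i\ne l$;
\item\label{pd3} $\sum_in_i=n$;
\item\label{pd4} $\sum_iE_\lambda(u^{(i)},A^{(i)})=I_\lambda(n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The sets $F_k$ given by Lemma \ref{degree} \ref{deg1} have bounded cardinality. So, along a subsequence, there are $R_0>0$ and finitely many sequences $x_k^{(i)}$ satisfying \ref{pd2} such that $F_k\subset\bigcup_i\D_{R_0}(x_k^{(i)})$.

After translating by $x_k^{(i)}$, choose the gauge in which $\dv A_k=0$, $\|\nabla A_k\|_2=\|B_k\|_2$ and $\int_{\D_1}A_k=0$. Then $A_k$ is bounded in $H^1_{\rm loc}$ and $u_k$ in $L^4_{\rm loc}$, hence $u_k$ is bounded in $H^1_{\rm loc}$. Passing to a subsequence, we get limits as in \ref{pd1}. By \ref{pd2} and lower semicontinuity, the sum of their energies is at most $I_\lambda(n)$. Let $n_i$ be their degrees.

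By \eqref{dens} and the Rellich theorem, $\mu_k(\cdot+x_k^{(i)})\to\mu^{(i)}$ in distributions. For $R>R_0+1$ let $\varphi_R\in C_0^\infty(\D_{2R},[0,1])$ equal $1$ on $\D_R$, with $|\nabla\varphi_R|\le2/R$. Applying Lemma \ref{degree} \ref{deg1} to $1-\sum_i\varphi_R(\cdot-x_k^{(i)})$ and letting $k\to\infty$ gives
\[
\Big|2\pi n-\sum_i\int_{\R^2}\varphi_R\,\mu^{(i)}\,dx\Big|\le\frac{CI_\lambda(n)}{R}.
\]
Letting $R\to\infty$ proves \ref{pd3}. Now Lemma \ref{degree} \ref{deg2} yields
\[
I_\lambda(n)\le\sum_iI_\lambda(n_i)\le\sum_iE_\lambda(u^{(i)},A^{(i)})\le I_\lambda(n).
\]
So \ref{pd4} holds and every limit is a ground state. Those of degree $0$ have zero energy, and we discard them.
\end{proof}

\noindent
Next we study the local profiles of solutions as $\eps\to0$, with no bound on their degree or energy. Let $\eps>0$ and let $(u,A)$ be a solution of degree $n$. By \eqref{dens}, \eqref{gamma} and $\E_\lambda=2\pi(1+\eps\kappa c_*)$,
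\begin{equation}\label{excess}
E_\lambda(u,A)-n\E_\lambda=\eps\int_{\R^2}\Theta\,dx,\qquad \Theta:=\frac b\eps+(1-\kappa)w^2+\kappa\Gamma .
\end{equation}
Given $L\ge4$, we call a zero $z$ of $u$ {\it regular} if $J(z)>0$ and
\[
\Big|\log\frac{f(|x-z|)}{\rho(x)}\Big|\le\frac1{10}\qquad\text{for }0<|x-z|<2L .
\]
Regular zeros are at mutual distance at least $2L$, so they form a finite set $\cZ$. We define
\[
d:=\dist(\cdot,\cZ),\qquad y:=\log\frac{f(d)}{\rho},\qquad \Sigma:=\Big\{x\notin\cZ:\ |y(x)|>\frac1{10}\Big\}.
\]
If $\cZ=\emptyset$, we put $d=\infty$ and give the radial functions their limiting values, so $f(d)=1$ and $m,B_0,w_0,h,M,\tau$ vanish. The set $\Sigma$ is bounded. It contains the zeros that are not regular, where $y=+\infty$.

\begin{proposition}\label{local}
Let $L\ge4$. There is $\sigma=\sigma(L)>0$ such that, for all small $\eps>0$, every solution satisfies
\begin{enumerate}
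\item\label{l1} $\Theta\ge-o(1)$ in $\R^2$;
\item\label{l2} $\int_{\D_1(x)}\Theta\ge\sigma$ for all $x\in\Sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases we argue by contradiction, with a sequence of solutions for $\eps_k\to0$, translated so that the claim fails at the origin. By Lemma \ref{bounds} we may assume that it converges to an entire solution $(u,A)$, and $|\Gamma_k|\le C$. Moreover $\Gamma_k\to\Gamma$ locally uniformly, where we set $\Gamma:=0$ if $e\equiv0$.
\vskip4pt
\noindent
We prove \ref{l1}. Suppose that $\limsup_k\Theta_k(0)<0$. Then $b_k(0)\le C\eps_k$, so $w-B\ge0$ vanishes at the origin. By \eqref{wB} and the strong maximum principle, $(u,A)$ solves \eqref{bog}. Lemma \ref{ahlfors} gives $\liminf_k\Theta_k(0)\ge\Gamma(0)\ge0$, a contradiction.
\vskip4pt
\noindent
We prove \ref{l2}. Suppose that $0\in\Sigma_k$ and $\limsup_k\int_{\D_1}\Theta_k\le0$. Then $\int_{\D_1}b_k\le C\eps_k$, so again $(u,A)$ solves \eqref{bog}, and $\int_{\D_1}\Gamma\le0$. By Lemma \ref{ahlfors}, either $\rho\equiv1$ or $\rho=f_*(|\cdot-z|)$.

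In the first case $d_k(0)\to\infty$, so $y_k(0)\to0$ by \eqref{tail}. In the second case $J(z)=f_*'(0)^2>0$, so $u_k$ has a zero $z_k\to z$. By $C^1_{\rm loc}$ convergence and Lemma \ref{radial} \ref{r4}, $\rho_k/f_k(|\cdot-z_k|)\to1$ uniformly on $\D_R(z_k)\setminus\{z_k\}$ for every $R$. Hence, for large $k$, $z_k$ is regular and $d_k(0)=|z_k|$, and again $y_k(0)\to0$. Both cases contradict $0\in\Sigma_k$.
\end{proof}

\section{Comparison with the nearest vortex}

\noindent
The error in Proposition \ref{local} \ref{l1} can be paid for only near $\Sigma$. Elsewhere we need an estimate that is exact on the unit vortex. Let $\eps>0$ and let $(u,A)$ be a solution. In this section all radial functions are evaluated at $s=d(x)$. The Voronoi cell of $z\in\cZ$ is the set where $d=|\cdot-z|$, and it contains $\D_L(z)$. We set $\nu:=\nabla d$. If $\cZ=\emptyset$, the only cell is $\R^2$ and $\nu:=0$. Inside the cells and away from the zeros we define
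\[
\Omega:=\omega-m\nu,\qquad T:=\Omega+\nabla y,\qquad \gamma:=B-w-M,\qquad S:=\frac{1-e^{-2y}}{2}.
\]
These quantities vanish for the unit vortex.

\begin{lemma}\label{ident}
Inside the cells and away from the zeros,
\begin{align*}
q_0&:=b+\eps w^2+\dv\big(2M\Omega-2fhy\,\nu+\tau\nu\big)\\
&\phantom{:}=\rho^2|T|^2+\gamma^2-4fhS\,T\cdot\nu+\eps f^4S^2+2(y-S)\Delta M,\\
q_1&:=-\dv(y\Omega)=|\nabla y|^2-T\cdot\nabla y+y\gamma+f^2Sy .
\end{align*}
Where $|y|\le1/10$ we have, with $\Lambda:=\rho^2|T|^2+\gamma^2$,
\begin{equation}\label{q01}
q_0\ge\tfrac12\Lambda-3\eps y^2,\qquad q_1\ge\tfrac12|\nabla y|^2+\tfrac14f^2y^2-2f^{-2}\Lambda .
\end{equation}
\end{lemma}
\begin{proof}
We have $\rho^2=f^2(1-2S)$, $w=w_0+f^2S$ and $\omega-\nabla\log\rho=T+(h/f)\nu$. By \eqref{omega} and \eqref{ode}, $\dv\Omega=B_0-B=-\gamma-f^2S$. This gives the formula for $q_1$. The formula for $q_0$ follows by adding
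\begin{align*}
b+\eps w^2&=\rho^2|T|^2+(1-2S)(2fh\,T\cdot\nu+h^2)+(\gamma+M)^2+\eps(w_0+f^2S)^2,\\
\dv(2M\Omega)&=-2fh\,(T-\nabla y)\cdot\nu-2M(\gamma+f^2S),\\
\dv(-2fhy\,\nu)&=-2fh\,\nabla y\cdot\nu+2y\Delta M,\\
\dv(\tau\nu)&=-h^2-M^2-\eps w_0^2,
\end{align*}
and using the expression for $\Delta M$ in Lemma \ref{radial} \ref{r1}.

If $|y|\le1/10$, then $f\le2\rho$, $|S|\le2|y|$, $Sy\ge y^2/2$ and $0\le y-S\le2y^2$. Since $h\le\eps/2$ and $\Delta M\ge-\eps/2$, we get
\[
4fh|S||T|\le\tfrac12\rho^2|T|^2+32\eps^2y^2,\qquad 2(y-S)\Delta M\ge-2\eps y^2 .
\]
This proves the bound for $q_0$. The bound for $q_1$ follows from Young's inequality.
\end{proof}

\noindent
The bound for $q_1$ degenerates at the zeros, where we use the equation instead.

\begin{lemma}\label{core}
There are $s_1\in(0,1)$ and $C$, independent of $L$, with the following property. For $z\in\cZ$ set
\[
\cN_1^2:=\int_{\D_2(z)}\Lambda\,dx,\qquad\cN_2^2:=\int_{\D_2(z)\setminus\D_{s_1}(z)}\big(y^2+|\nabla y|^2\big)dx,\qquad\cN:=\cN_1+\cN_2 .
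\]
Then, for small $\eps$ and $0<s=|x-z|<1$,
\[
|y|\le C\cN,\qquad|\Omega|\le C\big(\cN+s^{-2}\cN_1\big).
\]
\end{lemma}
\begin{proof}
Let $z=0$. On $\D_2$ choose the gauge in which $A':=A-A_0$ is divergence free and tangent to $\partial\D_2$, so that $\|A'\|_{L^2(\D_2)}\le C\|B-B_0\|_{L^2(\D_2)}$. Since $u$ has winding number one around $0$, we can write $u=u_0e^{-y+i\varphi}$ on $\D_2\setminus\{0\}$. Then
\begin{equation}\label{phase}
\Omega=(\nabla\varphi-A')^\flat,\qquad\big|(\partial_1+i\partial_2)(-y+i\varphi)\big|=|T+(A')^\flat| .
\end{equation}
After a constant gauge transformation, $\varphi$ has mean zero on $U:=\D_2\setminus\D_{s_1}$. Put $\xi:=u-u_0$. In what follows, $C$ is independent of $s_1\in(0,1)$.

We have $B-B_0=\gamma+w-w_0$ and $|w-w_0|\le\min\{|\xi|,2|y|\}$. Therefore
\[
\|A'\|_{L^2(\D_2)}\le C\cN+Cs_1\|\xi\|_{L^\infty(\D_1)} .
\]
The Poincar\'e constant of $U$ is bounded independently of $s_1$, and $\rho\ge cs_1$ on $U$. So \eqref{phase} gives
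\[
\|\xi\|_{L^2(U)}\le C\|y\|_{L^2(U)}+C\|\nabla\varphi\|_{L^2(U)}\le Cs_1^{-1}\cN+C\|A'\|_{L^2(\D_2)} .
\]
Both $(u,A)$ and $(u_0,A_0)$ solve \eqref{coul}, and by Lemma \ref{bounds} they are bounded on $\D_{3/2}$ together with their derivatives. Interior estimates for the linear system satisfied by their difference yield
\[
\|(\xi,A')\|_{C^2(\D_1)}\le C\|(\xi,A')\|_{L^2(\D_2)}\le Cs_1^{-1}\cN+Cs_1\|\xi\|_{L^\infty(\D_1)} .
\]
We fix $s_1$ so small that the last term can be absorbed, and obtain $\|(\xi,A')\|_{C^2(\D_1)}\le C\cN$. Since $\xi(0)=0$, it follows that $|y|\le C|\xi|/f\le C\cN$ on $\D_1$.

Regard $x$ as a complex number. Then $u_0=xg$, with $g$ and $1/g$ bounded in $C^1(\D_1)$. Also $\xi=c_1x+c_2\bar x+\xi_2$, with $|c_1|,|c_2|\le C\cN$ and $|\xi_2|+s|\nabla\xi_2|\le C\cN s^2$. Hence
\[
\nabla\big(e^{-y+i\varphi}\big)=\nabla\frac{\xi}{u_0}=\frac{c_2}{g(0)}\nabla\frac{\bar x}{x}+O(\cN).
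\]
Since $|(\partial_1+i\partial_2)(\bar x/x)|=2/s$, we deduce from \eqref{phase} that
\[
|\Omega|\le C\Big(\frac{|c_2|}{s}+\cN\Big),\qquad|c_2|\le C\big(\rho|T|+s\cN\big).
\]
Averaging the second inequality over $\D_s$ gives $|c_2|\le C(\cN_1/s+s\cN)$, and we insert this into the first.
\end{proof}

\noindent
The main result of this section is the following:

\begin{proposition}\label{compare}
There are $L\ge4$ and $C$ such that, for all small $\eps>0$, every solution has the following properties.
\begin{enumerate}
\item\label{c1} Let $\zeta:\R^2\to[0,1]$ be Lipschitz, zero near $\overline\Sigma$, constant on each $\D_2(z)$ with $z\in\cZ$, and equal to $1$ outside a compact set. Then
\[
\int_{\R^2}\zeta^2\Theta\,dx\ge-C\int_{\R^2}|\nabla\zeta|^2dx-o(1)\int_{\R^2}|\nabla\zeta|\,dx .
\]
\item\label{c2} If $\Sigma=\emptyset$, then $\int_{\R^2}\Theta\,dx\ge0$. Equality holds only if $(u,A)$ is the unit vortex, up to translation and gauge.
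\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{radial} \ref{r4}, $f(s)\ge c\min\{s,1\}$ for small $\eps$. Let $s_0\in(0,s_1)$ be a constant to be fixed below, and choose $K=K(s_0)\ge1$ so that $Kf(s_0)^2\ge24$ for all small $\eps$. Then take $L$ from Lemma \ref{radial} \ref{r3}. We assume $8K\eps\le f(s_0)^2$. Let $\mathbf 1$ be the indicator function of $\{d>s_0\}$, and set
\[
W:=(2M-K\eps y\mathbf 1)\,\Omega-2fhy\,\nu+\tau\nu-\eps\kappa\beta(\rho)\,\omega,\qquad q:=q_0+K\eps q_1\mathbf 1 .
\]
By \eqref{omega}, $\dv(\beta(\rho)\omega)=\Gamma-w^2$. Hence
\begin{equation}\label{divW}
\eps\Theta=q-\dv W
\end{equation}
away from the zeros, the circles $\{d=s_0\}$ and the edges of the cells. By \eqref{q01},
\begin{equation}\label{qpos}
q\ge\frac14\Lambda+\frac{K\eps}{8}\big(|\nabla y|^2+f^2y^2\big)\qquad\text{on }\{d>s_0\}\setminus\Sigma .
\end{equation}
Since $\omega=m\nu+\Omega$ and $\beta$ is Lipschitz, Lemma \ref{radial} \ref{r1} and \ref{r4} give
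\begin{equation}\label{Wb}
|W|\le CK\eps\big(|y|+|\Omega|\big)+o(1)\,\eps\qquad\text{on }\{d\ge2\}\setminus\Sigma .
\end{equation}
We multiply \eqref{divW} by $\zeta^2$ and integrate by parts in each cell. On the support of $\zeta$ all zeros are regular and $|y|\le1/10$. There are four kinds of boundary terms.
\vskip4pt
\noindent
{\it Infinity.} Outside a compact set, $|y|\le C(w+w_0)$ and $|\Omega|+|\omega|\le C(|Du|+m)$. So $W$ is integrable there, and its flux tends to $0$ along a sequence of large circles.
\vskip4pt
\noindent
{\it Zeros.} Near $z\in\cZ$ we have $|\omega|\le C/s$, and the flux of $\omega$ through $\partial\D_s(z)$ is $2\pi-\int_{\D_s(z)}B$. So, as $s\to0$, the flux of $\Omega$ tends to $0$ and the flux of $W$ tends to $2\pi c_\eps-2\pi\eps\kappa c_*=0$.
\vskip4pt
\noindent
{\it Edges.} On the edges $d\ge L$. Near them we write
\[
W=\big(2M-K\eps y-\eps\kappa\beta(\rho)\big)\omega-\Pi\nu,\qquad\Pi:=2Mm-\tau+(2fh-K\eps m)\,y .
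\]
The first term and $\Pi$ are continuous across the edges. Since $\rho<1$, we have $y>\log f$. So Lemma \ref{radial} \ref{r2} and \ref{r3} give
\[
\Pi\ge2Mm-\tau+(2fh-K\eps m)\log f\ge2Mm-\tau+2fh\log f>0 .
\]
On the boundary of each cell, $\nu$ has a positive component along the outer normal. Therefore the edges contribute a term $\mathcal R\ge0$ to $\eps\int\zeta^2\Theta$, and $\mathcal R>0$ if $\zeta\equiv1$ and $\#\cZ\ge2$.
\vskip4pt
\noindent
{\it Circles.} The jump of $W$ across $\partial\D_{s_0}(z)$ has modulus $K\eps|y||\Omega|$. By \eqref{q01}, \eqref{qpos} and Lemma \ref{core},
\begin{align*}
\int_{\D_2(z)}q-K\eps\int_{\partial\D_{s_0}(z)}|y||\Omega|
&\ge\frac14\cN_1^2+cK\eps\cN_2^2-C\eps s_0^2\cN^2-CK\eps\big(s_0\cN^2+s_0^{-1}\cN\cN_1\big)\\
&\ge\Big(\frac14-CK\eps s_0^{-3}\Big)\cN_1^2+K\eps\,(c-Cs_0)\,\cN_2^2,
\end{align*}
with $c$ and $C$ independent of $s_0$, $K$ and $L$. We now fix $s_0$ so that $Cs_0\le c/2$. This fixes $K$ and $L$, and for small $\eps$ the last line is at least $c\eps\cN^2$, with a new $c$.
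\vskip4pt
\noindent
Recall that $\zeta$ is constant on each $\D_2(z)$. On $\{d>2\}\setminus\Sigma$ we have $q\ge c\eps(y^2+|\Omega|^2)$ by \eqref{qpos}. Collecting all the terms, we find
\begin{equation}\label{total}
\eps\int_{\R^2}\zeta^2\Theta\ge\mathcal R+c\eps\sum_{z\in\cZ}\zeta(z)^2\cN(z)^2+c\eps\int_{\{d>2\}}\zeta^2\big(y^2+|\Omega|^2\big)-2\int_{\{d>2\}}\zeta|\nabla\zeta||W| .
\end{equation}
Now \ref{c1} follows from \eqref{Wb} and Young's inequality.

If $\Sigma=\emptyset$, we take $\zeta\equiv1$ in \eqref{total} and get $\int\Theta\ge0$. Equality forces $\#\cZ\le1$ and, with Lemma \ref{core}, $y\equiv0$ and $\Omega\equiv0$. Since $\rho<1$, the set $\cZ$ is not empty, say $\cZ=\{0\}$. Then $\rho=f$, $\omega=m\nu$ and $B=B_0$. So $A=A_0+\nabla\varphi$ for some $\varphi$, and $e^{-i\varphi}u/u_0$ has modulus one and zero gradient. This proves \ref{c2}.
\end{proof}

\section{Proofs of the main results}

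\subsection{Proof of Theorem \ref{main}}
We first show that, for small $\eps>0$, every solution of degree $n$ satisfies
\begin{equation}\label{sol}
E_\lambda(u,A)\ge|n|\,\E_\lambda,
\end{equation}
with equality only for the unit vortex and its conjugate, up to translation and gauge. By conjugation we may assume $n\ge0$. Take $L$ from Proposition \ref{compare} and $\sigma=\sigma(L)$ from Proposition \ref{local}. If $\Sigma=\emptyset$, the claim follows from \eqref{excess} and Proposition \ref{compare} \ref{c2}.

Otherwise, let $\{x_1,\dots,x_N\}$, $N\ge1$, be a maximal subset of $\Sigma$ with mutual distances at least $2$, and let $\delta(x):=\min_i|x-x_i|$. Then $\Sigma\subset\{\delta<2\}$. Define $\Psi:\R^2\to\R^2$ by
\[
\Psi(x):=z+3(|x-z|-2)^+\frac{x-z}{|x-z|}\quad\text{on }\D_3(z),\ z\in\cZ,\qquad\Psi(x):=x\quad\text{elsewhere}.
\]
This map is $3$-Lipschitz, constant on each $\D_2(z)$, and $|\Psi(x)-x|\le2$. For $R\ge3$ set
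\[
\zeta(x):=\min\Big\{1,\frac{1}{\log R}\log^+\frac{\delta(\Psi(x))}{10}\Big\}.
\]
Then $\zeta=0$ on $\{\delta\le8\}$, $\zeta=1$ on $\{\delta\ge12R\}$, and $|\nabla\zeta|\le C/(\delta\log R)$. So $\zeta$ is admissible in Proposition \ref{compare} \ref{c1}, and
\[
\int_{\R^2}|\nabla\zeta|^2dx\le\frac{CN}{\log R},\qquad\big|\{\zeta<1\}\big|+\int_{\R^2}|\nabla\zeta|\,dx\le CNR^2 .
\]
The discs $\D_1(x_i)$ are disjoint and $\zeta$ vanishes on them. Propositions \ref{local} and \ref{compare} therefore give
\[
\int_{\R^2}\Theta\,dx=\int_{\R^2}(1-\zeta^2)\Theta\,dx+\int_{\R^2}\zeta^2\Theta\,dx\ge N\Big(\sigma-\frac{C}{\log R}-o(1)R^2\Big).
\]
We choose first $R$ large and then $\lambda_0>1$ so close to $1$ that the bracket is at least $\sigma/2$, and all the previous smallness conditions hold, for $1<\lambda<\lambda_0$. These choices do not depend on the solution. By \eqref{excess}, \eqref{sol} holds strictly, and the claim is proved.
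\vskip4pt
\noindent
Now let $1<\lambda<\lambda_0$ and $n\ne0$, the case $n=0$ being trivial. The profiles given by Proposition \ref{pd} are ground states of nonzero degree. Compactly supported variations preserve the degree, so they are solutions. By \eqref{sol} and Lemma \ref{degree} \ref{deg2},
\begin{equation}\label{chain}
I_\lambda(n)=\sum_{i=1}^\ell E_\lambda(u^{(i)},A^{(i)})\ge\sum_{i=1}^\ell|n_i|\,\E_\lambda\ge|n|\,\E_\lambda\ge I_\lambda(n).
\end{equation}
Thus $I_\lambda(n)=|n|\E_\lambda$. A ground state of degree $n$ gives equality in \eqref{sol}, so it is the unit vortex or its conjugate, and $|n|=1$. \qed

\subsection{Proof of Theorem \ref{schwarz}}
The function $r=f_*^{-1}(|u|)$ is continuous, and $|\nabla r|\le1$ on $\{r>0\}$ by Lemma \ref{ahlfors} and \eqref{eqr}. So $r$ is $1$-Lipschitz. If the energy is finite, \eqref{gamma} and Lemma \ref{ahlfors} give $\int w^2\ge2\pi nc_*$. Equality forces $\rho=f_*(|\cdot-z|)$, hence $\int w^2=2\pi c_*$ and $n=1$. \qed

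\subsection{Proof of Corollary \ref{split}}
Apply Proposition \ref{pd} to the given sequence. All the inequalities in \eqref{chain} are equalities. So every $n_i$ is positive, and every profile is the unit vortex up to translation and gauge. Hence $\ell=n$, and we conclude by adding a fixed vector to each sequence $x_k^{(i)}$. \qed

\end{document}
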